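\documentclass[letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newlist{enumroman}{enumerate}{1}
\setlist[enumroman]{font=\normalfont,label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\pp{\mathfrak p}
\def\HT{H_{T}}
\def\Hodd{H^{\mathrm{odd}}}
\def\tX{\tilde X}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Syzygies and isolated fixed points]{Syzygies in equivariant cohomology\\for actions with isolated fixed points}
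\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a torus of rank~$r$. We determine the syzygy orders over $H^{*}(BT)$ that are attained by the rational equivariant cohomology of compact orientable $T$-manifolds with finitely many fixed points: a non-free syzygy of order exactly $m\ge1$ occurs if and only if $r\ge 2m+2$. All these orders are realized by actions of complexity one with weights in general position. In particular, they are realized in the setting of GKM theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $T=(S^{1})^{r}$ be a torus, and let $R=H^{*}(BT)=\Q[t_{1},\dots,t_{r}]$. A finitely generated $R$-module $M$ is an \emph{$m$-th syzygy} if it fits into an exact sequence
\begin{equation}
0\to M\to F_{1}\to\dots\to F_{m}
\end{equation}
where the $F_{i}$ are free of finite rank. It has \emph{order exactly $m$} if it is not also an $(m+1)$-st syzygy. For $m=1$ and $m=2$ the condition means that $M$ is torsion-free and reflexive, respectively. A free module is a syzygy of every order.

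For a compact $T$-manifold $X$, the syzygy order of $\HT^{*}(X)$ reflects the orbit structure. Write $X_{i}$ for the set of points whose orbit has dimension at most~$i$. Allday, Franz and Puppe \cite[Thm.~1.1]{AFP} proved that $\HT^{*}(X)$ is an $m$-th syzygy precisely when the Atiyah--Bredon sequence
\begin{equation}\label{eq:AB}
0\to\HT^{*}(X)\to\HT^{*}(X_{0})\to\HT^{*+1}(X_{1},X_{0})\to\dots\to\HT^{*+r}(X_{r},X_{r-1})\to0
\end{equation}
is exact at its first $m$ terms, counted from $\HT^{*}(X)$. For $m=2$ this is the conclusion of the Chang--Skjelbred lemma \cite{CS}, on which the method of Goresky, Kottwitz and MacPherson \cite{GKM} rests. See \cite{Franz:survey} for a survey.

The orders that are compatible with Poincar\'e duality are known.

\begin{theorem}[Allday--Franz--Puppe, Franz]\label{thm:known}
Let $m\ge1$. There is a compact orientable $T$-manifold whose equivariant cohomology has order exactly $m$ if and only if $r\ge2m+1$.
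\end{theorem}

The bound is \cite[Cor.~1.4]{AFP} and extends a result of Allday \cite{Allday} for $r=2$. The first examples were the mutants of Franz and Puppe \cite{FP}, and Franz's big polygon spaces \cite{Franz:polygon} realize all orders.

These examples have fixed point sets of positive dimension. The GKM method, however, is mostly applied to actions with finitely many fixed points. For such actions freeness of $\HT^{*}(X)$ is equivalent to $\Hodd(X)=0$, and one is led to ask whether partial exactness of \eqref{eq:AB} already forces this. We know of no compact orientable example in the literature, for any $r$, where the fixed point set is finite and $\HT^{*}(X)$ is torsion-free without being free. We settle the question for all ranks and all orders.

\begin{theorem}\label{thm:main}
Let $m\ge1$. There is a compact orientable $T$-manifold with finitely many fixed points whose equivariant cohomology has order exactly $m$ if and only if $r\ge2m+2$.
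\end{theorem}

Both halves hold in a stronger form. The bound only needs a parity condition.

\begin{proposition}\label{thm:bound}
Let $X$ be a compact orientable $T$-manifold such that $\Hodd(X^{T})=0$. If $\HT^{*}(X)$ is an $m$-th syzygy with $m\ge1$ and $r\le2m+1$, then it is free.
\end{proposition}

The examples, on the other hand, can be taken from a very restricted class. An effective action on a manifold of dimension $2r+2$ is said to have \emph{complexity one}. It is \emph{in general position} if at each fixed point any $r$ of the $r+1$ weights are linearly independent.

\begin{theorem}\label{thm:examples}
Let $m\ge1$ and $r\ge2m+2$. There is a compact connected orientable $T$-manifold $X$ of dimension $2r+2$ with the following properties.
\begin{enumroman}
\item\label{ex1} The action is effective, and all isotropy groups are connected.
\item\label{ex2} The fixed point set is finite and non-empty, the action is in general position, and $X_{1}$ is a finite union of $2$-spheres.
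\item\label{ex3} $\HT^{*}(X)$ is a syzygy of order exactly $m$.
\end{enumroman}
\end{theorem}

Subject to \ref{ex1}, the dimension is as small as possible. An effective action with an isolated fixed point lives in even dimension $\ge2r$, and in dimension $2r$ torsion-freeness implies freeness by a result of Franz \cite[Cor.~1.4]{Franz:quotient}.

We obtain $X$ from a manifold with corners $B$. We form a $T$-manifold with boundary over $B$, take a circle bundle over it, collapse the circles over the boundary and divide by a free involution. The local cohomology of $\HT^{*}(X)$ can then be read off from the faces of $B$. That syzygy orders can be computed face by face was shown by Franz for locally standard actions \cite[Thms.~1.3 and 5.4]{Franz:quotient}. Our actions are not locally standard, and we use Hochster's formula for this step. The cohomology of $B$ tends to produce torsion in $\HT^{*}(X)$. We cancel it by means of the Euler class of the circle bundle. The Euler class would itself be a torsion element, but it changes sign under the involution and so disappears in the quotient.

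Section~\ref{sec:prelim} collects facts from commutative algebra, and Section~\ref{sec:bound} contains the proof of Proposition~\ref{thm:bound}. In Section~\ref{sec:corners} we discuss $T$-manifolds over coloured manifolds with corners. The examples are constructed in Section~\ref{sec:construction}, and their syzygy order is found in Section~\ref{sec:cohomology}. In Section~\ref{sec:previous} we compare the results with earlier work.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standing assumptions}

Manifolds and actions are smooth, and (co)homology has rational coefficients. Modules are graded, and $M[l]$ is $M$ with all degrees raised by $l$. We write $\m=(t_{1},\dots,t_{r})$. If an involution acts on a vector space $V$, then $V^{+}$ and $V^{-}$ are its invariant and anti-invariant parts.

\subsection{Depth and syzygies}

A finitely generated $R$-module $M$ is an $m$-th syzygy if and only if
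\begin{equation}\label{eq:serre}
\depth M_{\pp}\ge\min(m,\dim R_{\pp})
\end{equation}
for all prime ideals $\pp$, see \cite[Sec.~16E]{BV}. By local duality, the local cohomology module $H^{p}_{\m}(M)$ is dual to $\Ext_{R}^{r-p}(M,R)$, up to a degree shift. The depth of $M$ is the least $p$ for which it is non-zero. In particular, an $m$-th syzygy with $m\le r$ satisfies
\begin{equation}\label{eq:ext-top}
\Ext_{R}^{i}(M,R)=0\qquad\text{for $i>r-m$.}
\end{equation}

\begin{lemma}\label{thm:order}
Let $m<r$. Assume that $H^{p}_{\m}(M)$ is finite-dimensional for $p<r$, zero for $p<m$ and non-zero for $p=m$. Then $M$ has order exactly $m$.
\end{lemma}

\begin{proof}
The modules $\Ext_{R}^{i}(M,R)$ with $i>0$ are supported at $\m$, so $M_{\pp}$ is free for $\pp\ne\m$. The depth at $\m$ is $m$. Now apply \eqref{eq:serre}.
\end{proof}

\subsection{Face rings}\label{sec:face-rings}

Let $\Delta$ be a finite simplicial complex. Its face ring $\Q[\Delta]$ has one generator $x_{v}$ of degree $2$ for each vertex, and the monomials whose support is a simplex form a basis. We write $|\sigma|$ for the number of vertices of a simplex $\sigma$, and we count $\emptyset$ as a simplex.

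Let $\n$ be the ideal generated by all $x_{v}$. Hochster's formula \cite[Thm.~5.3.8]{BH} describes the local cohomology of $\Q[\Delta]$ in a multidegree $a$. It vanishes unless $a\le0$ and the support $\sigma$ of $a$ is a simplex, and in that case
\begin{equation}\label{eq:hochster}
H^{p}_{\n}(\Q[\Delta])_{a}\cong\tilde H^{p-|\sigma|-1}(\lk\sigma).
\end{equation}
For $a=0$ this comes from identifying the \v Cech complex with the augmented cochain complex of $\Delta$, so it commutes with automorphisms of $\Delta$.

A \emph{colouring} of $\Delta$ assigns to each vertex a colour in $\{0,\dots,r\}$ such that the vertices of any simplex have distinct colours. We then let $t_{i}$ act on $\Q[\Delta]$ as the sum of the $x_{v}$ of colour $i$. The face ring is finitely generated over the polynomial ring in those $t_{i}$ whose colours occur, and its local cohomology can be computed over that ring.

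The complex $\Delta$ is \emph{Cohen--Macaulay} if the reduced cohomology of each link, including $\lk\emptyset=\Delta$, is concentrated in the top degree. If such a complex has dimension $d-1$ and is coloured with $d$ colours, then deleting the vertices of one colour leaves a Cohen--Macaulay complex of dimension $d-2$ \cite[Thm.~III.4.5]{Stanley}.

\section{The upper bound}\label{sec:bound}

We refine the bound of Allday, Franz and Puppe by a parity argument. Let $X$ be a compact connected oriented $T$-manifold, and set $M=\HT^{*}(X)$. We need three results from \cite{AFP}.

\begin{enumroman}
\item There is a spectral sequence of $R$-modules with
\begin{equation}\label{eq:uct}
E_{2}^{p}=\Ext_{R}^{p}(M,R),\qquad d_{k}\colon E_{k}^{p}\to E_{k}^{p+k},
\end{equation}
which converges to the equivariant homology of $X$. The latter is isomorphic to $M$ up to a degree shift \cite[Props.~3.5 and 3.7]{AFP}. The edge homomorphism $M\to\Hom_{R}(M,R)$ is given by the equivariant Poincar\'e pairing.
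\item\label{afp2} This pairing is perfect if $M$ is reflexive \cite[Cor.~1.3]{AFP}.
\item\label{afp3} If $M$ is an $m$-th syzygy, then $\Ext_{R}^{p}(\Hom_{R}(M,R),R)=0$ for $1\le p\le m-2$ \cite[Prop.~2.3]{AFP}.
\end{enumroman}

\begin{proof}[Proof of Proposition~\ref{thm:bound}]
We may assume that $X$ is connected and that $m<r$. Being torsion-free, $M$ embeds into $\HT^{*}(X^{T})$ by the localization theorem, so it is concentrated in even degrees. The total degrees in the column $E_{2}^{p}$ therefore have the parity of $p$. Since differentials raise the total degree by $1$, we have $d_{k}=0$ for even $k$.

Suppose that $M$ is not free, and let $i\ge1$ be the index of the last non-zero column. By \eqref{eq:ext-top},
\begin{equation}
i\le r-m\le m+1.
\end{equation}
The module $E_{\infty}^{i}$ is torsion. It is also a submodule of the limit, which is torsion-free. Hence it vanishes. No differential can leave the last column, so some non-zero $d_{k}$ ends there. As $k\ge3$, it starts in a column $p$ with $0\le p\le m-2$.

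This forces $m\ge2$, and $M$ is reflexive. By \ref{afp2} the edge homomorphism is bijective. Thus all differentials leaving the column $p=0$ vanish, and $M\cong\Hom_{R}(M,R)$ up to a degree shift. By \ref{afp3} the columns $1\le p\le m-2$ are zero. This is a contradiction.
\end{proof}

\section{Coloured manifolds with corners}\label{sec:corners}

Let $B$ be a compact connected manifold with corners. Facets are understood to be closed and connected. We call $B$ \emph{coloured} if each facet carries a colour in $\{0,\dots,r\}$ such that
\begin{enumroman}
\item a point of codimension $k$ lies on exactly $k$ facets, and these have distinct colours, and
\item every non-empty intersection of facets is connected.
\end{enumroman}
The nerve $\Delta$ of the family of facets is then a coloured simplicial complex. We write $B_{\sigma}$ for the face corresponding to $\sigma\in\Delta$, and $\Delta'\subset\Delta$ for the full subcomplex on the vertices of colours $1,\dots,r$.

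Choose smooth functions $\rho_{i}\colon B\to[0,\infty)$ such that $\rho_{i}$ vanishes precisely on the facets of colour $i$, with non-zero differential there. Following Davis and Januszkiewicz \cite{DJ}, we form the $T$-space
\begin{equation}
Y=Y(B)=\bigl\{\,(b,z)\in B\times\C^{r}\bigm| |z_{i}|^{2}=\rho_{i}(b)\text{ for $1\le i\le r$}\,\bigr\}.
\end{equation}
The $\rho_{i}$ that vanish at a given point are part of a local coordinate system. Hence $Y$ is a compact connected $T$-manifold of dimension $\dim B+r$, with orbit space $B$ and boundary
\begin{equation}
Y_{0}=\{\rho_{0}=0\}=\coprod_{\text{$w$ of colour $0$}}Y(B_{w}).
\end{equation}
It is cut out by regular equations, so an orientation of $B$ induces one of $Y$.

For a vertex $v$ of colour $i\ge1$, the preimage $Y_{v}$ of $B_{v}$ is a submanifold of codimension $2$. Its normal bundle is oriented by $z_{i}$. Let $x_{v}\in\HT^{2}(Y)$ be the image of its equivariant Thom class.

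The next lemma is a variant of a result for torus manifolds with acyclic proper faces, see \cite[Props.~5.2 and 5.3]{AMPZ} and \cite[Prop.~7.10]{Franz:quotient}.

\begin{lemma}\label{thm:HY}
Assume that $B_{\sigma}$ is contractible for all non-empty $\sigma\in\Delta'$. The classes $x_{v}$ and the projection to $B$ define an isomorphism of $R$-modules
\begin{equation*}
\HT^{*}(Y)\cong\Q[\Delta']\oplus\tilde H^{*}(B).
\end{equation*}
The $x_{v}$, and hence also $\m$, annihilate the second summand.
\end{lemma}

\begin{proof}
A product of the $x_{v}$ vanishes if the corresponding $Y_{v}$ have no common point. The function $z_{i}$ is an equivariant section of the trivial line bundle with weight $t_{i}$, and it vanishes transversally along the $Y_{v}$ of colour $i$. So $t_{i}$ is the sum of the corresponding $x_{v}$, and we get a morphism of $R$-algebras $\Q[\Delta']\to\HT^{*}(Y)$.

For $\sigma\in\Delta'$ let $B_{\sigma}^{\circ}$ be the set of points of $B_{\sigma}$ that lie on no further facet of positive colour, and let $Y_{\sigma}^{\circ}$ be its preimage. Then $Y_{\sigma}^{\circ}\cong T/T_{\sigma}\times B_{\sigma}^{\circ}$, where $T_{\sigma}$ is the coordinate subtorus given by the colours of $\sigma$. The inclusion $B_{\sigma}^{\circ}\hookrightarrow B_{\sigma}$ is a homotopy equivalence. For $\sigma\ne\emptyset$ it follows that $\HT^{*}(Y_{\sigma}^{\circ})$ is the polynomial ring on the restrictions of the $x_{v}$ with $v\in\sigma$.

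Let $O_{k}$ be the union of the $Y_{\sigma}^{\circ}$ with $|\sigma|\le k$. It is open in $Y$. For $k\ge1$, the Thom isomorphism shows that $\HT^{*}(O_{k},O_{k-1})$ has a basis consisting of the monomials whose support is a simplex with $k$ vertices. These monomials come from $\HT^{*}(Y,O_{k-1})$. Consequently, the monomials of positive degree in $\Q[\Delta']$ form a basis of $\HT^{*}(Y,O_{0})$.

The composition $H^{*}(B)\to\HT^{*}(Y)\to\HT^{*}(O_{0})=H^{*}(B_{\emptyset}^{\circ})$ is bijective. It splits the long exact sequence of $(Y,O_{0})$, which gives the decomposition. Finally, $\tilde H^{*}(B)$ restricts to zero on $Y_{v}$ because $B_{v}$ is contractible. It is therefore annihilated by $x_{v}$.
\end{proof}

By construction, this isomorphism is compatible with symmetries of $B$ that preserve the $\rho_{i}$. It is also compatible with restriction to a facet $B_{w}$ of colour $0$ that satisfies the same hypothesis. In that case $\lk w$ takes the place of $\Delta'$.

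\section{Construction of the examples}\label{sec:construction}

From now on we fix $m\ge1$ and $r\ge2m+2$.

\subsection{The base}

Consider the $(r+1)$-dimensional manifold
\begin{equation}
B=S^{2}\times S^{m}\times D^{r-m-1}.
\end{equation}
Let $\tau$ be the involution that is the antipodal map on $S^{2}$ and a reflection in a hyperplane on each of the other two factors. It is free and reverses the orientation. Since $m\ge1$ and $r-m-1\ge2$, the reflections have fixed points $p\in S^{m}$ and $q\in\partial D^{r-m-1}$. They give a $\tau$-stable sphere
\begin{equation}
S=S^{2}\times\{p\}\times\{q\}\subset\partial B.
\end{equation}

Let $\gamma$ be the pullback to $B$ of the tangent bundle of $S^{2}$, considered as a Hermitian line bundle. The differential of the antipodal map lifts $\tau$ to an antilinear isometric involution of $\gamma$. Set $e=c_{1}(\gamma)$, and let $s\in H^{m}(B)$ be the pullback of a generator of $H^{m}(S^{m})$. Then
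\begin{equation}\label{eq:HB}
\tilde H^{*}(B)^{+}=\Q\,es,\qquad
\tilde H^{*}(B)^{-}=\Q\,e\oplus\Q\,s,\qquad
H^{*}(B,S)^{-}=\Q\,s.
\end{equation}

We introduce corners by means of the following fact. If the boundary of a compact manifold is smoothly triangulated, then the manifold can be given the structure of a smooth manifold with corners whose proper faces are the dual cells of the triangulation. See Davis \cite[Sec.~17]{Davis}, and also \cite{DHHRS}. Only the topology of $B$, $\tau$ and $\gamma$ matters for us, and we give $\gamma$ a smooth structure compatible with $\tau$ afterwards.

\begin{lemma}\label{thm:corners}
The space $B$ has a $\tau$-invariant structure of coloured manifold with corners with the following properties.
\begin{enumroman}
\item One facet $F$ of colour $0$ is a $\tau$-stable regular neighbourhood of $S$ in $\partial B$. The other facets are permuted freely by $\tau$.
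\item All proper faces other than $F$ are contractible.
\item The union of the facets of colour $0$ is a regular neighbourhood in $\partial B$ of a set $L$ that consists of $S$ and finitely many points.
\end{enumroman}
\end{lemma}

\begin{proof}
Choose a smooth triangulation of $\partial B/\tau$ that contains $S/\tau$ as a full subcomplex. Apply the fact above to $B/\tau$ and the barycentric subdivision of this triangulation, and lift everything to $B$. We obtain a triangulation $K$ of $\partial B$ in which $S$ is full, and one facet $D_{\alpha}$ for each non-empty simplex $\alpha\in K$. An intersection of such facets is a cell if the simplices form a chain, and it is empty otherwise.

The union $F$ of the $D_{\alpha}$ with $\alpha\subset S$ is a regular neighbourhood of $S$. We turn it into a single facet by rounding off the corners inside it. To do so, let $\rho$ be a $\tau$-invariant product of defining functions for these $D_{\alpha}$, and replace $B$ by $\{\rho\ge\varepsilon\}$ for small $\varepsilon>0$. Take an invariant vector field that points inwards along these $D_{\alpha}$ and is tangent to all other facets. Its flow shows that $\{\rho=\varepsilon\}$ meets the other faces transversally. It also gives an equivariant homeomorphism between the old space and the new one that respects the other facets and carries $F$ to $\{\rho=\varepsilon\}$.

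Give $F$ the colour $0$, and give $D_{\alpha}$ the colour $\dim\alpha$ if $\alpha\not\subset S$. Facets of equal colour are then disjoint, and $L$ is the union of $S$ and the vertices of $K$.

It remains to consider a non-empty intersection $F\cap D_{\alpha_{1}}\cap\dots\cap D_{\alpha_{k}}$, where $k\ge1$ and $\alpha_{1}\subset\dots\subset\alpha_{k}$ are not contained in $S$. Because $S$ is full, $\alpha_{1}\cap S$ is a simplex. The intersection is covered by the cells $D_{\beta}\cap D_{\alpha_{1}}\cap\dots\cap D_{\alpha_{k}}$, where $\beta$ runs through the faces of this simplex. All non-empty intersections of these cells are cells, and the nerve of the cover is the barycentric subdivision of $\alpha_{1}\cap S$. So the union is contractible.
\end{proof}

Let $\Delta$ and $\Delta'$ be as in Section~\ref{sec:corners}, and let $\omega$ be the vertex of $\Delta$ that corresponds to $F$. A minimal face of $B$ is a closed contractible manifold, hence a point. Thus every simplex of $\Delta$ lies in one that has all $r+1$ colours.

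\begin{lemma}\label{thm:nerve}
$ $
\begin{enumroman}
\item\label{n1} If $\sigma\in\Delta$ is neither $\emptyset$ nor $\{\omega\}$, then $\lk\sigma$ has the cohomology of $S^{r-|\sigma|}$.
\item\label{n2} $\tilde H^{p}(\Delta)^{-}$ is zero for $p<m$ and non-zero for $p=m$.
\item\label{n3} $\tilde H^{p}(\Delta')^{+}=0$ for $p\le m$.
\end{enumroman}
\end{lemma}

\begin{proof}
\ref{n1} The face $B_{\sigma}$ is a compact contractible manifold of dimension $r+1-|\sigma|$, so its boundary is a homology sphere. This boundary is covered by the facets of $B_{\sigma}$. Their non-empty intersections are contractible, and their nerve is $\lk\sigma$.

\ref{n2} Attach a cone over $F$ to $\partial B$, and replace the facet $F$ by this cone. The nerve theorem gives a $\tau$-equivariant isomorphism $\tilde H^{*}(\Delta)\cong H^{*}(\partial B,S)$.

Since $\tau$ reverses the orientation, Lefschetz duality exchanges its eigenspaces:
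\begin{equation}\label{eq:lefschetz}
H^{p}(B,\partial B)^{-}\cong H_{r+1-p}(B)^{+}.
\end{equation}
For $p\le m$ we have $r+1-p\ge m+3$, so this group vanishes by \eqref{eq:HB}. By the long exact sequence of the triple, the map $H^{p}(B,S)^{-}\to H^{p}(\partial B,S)^{-}$ is bijective for $p<m$ and injective for $p=m$. The claim follows from the last identity in \eqref{eq:HB}.

\ref{n3} By the nerve theorem, $\Delta'$ has the cohomology of the union of the facets of positive colour, which is that of $\partial B\setminus L$. Let $0\le p\le m$, and set $k=r-p\ge m+2$. By \eqref{eq:HB}, the groups $H_{k}(B,L)^{-}$ and $H_{k+1}(B,L)^{-}$ vanish, because the isolated points of $L$ only contribute in degree $1$. Duality in $\partial B$, the sequence of the triple $(B,\partial B,L)$ and duality in $B$ now give
\begin{equation}
H^{p}(\partial B\setminus L)^{+}\cong H_{k}(\partial B,L)^{-}\cong H_{k+1}(B,\partial B)^{-}\cong H^{p}(B)^{+}.
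\end{equation}
The last group is $\Q$ for $p=0$ and zero for $0<p\le m$.
\end{proof}

\subsection{The manifold}

Choose the functions $\rho_{i}$ to be $\tau$-invariant, and let $Y=Y(B)$. This is a manifold of dimension $2r+1$. The involution $\tau(b,z)=(\tau b,z)$ of $Y$ is free, commutes with $T$ and reverses the orientation.

For each vertex $v$ of colour $i\ge1$ there is a $T$-equivariant Hermitian line bundle $\Lambda_{v}$ on $Y$ with first Chern class $x_{v}$. It is obtained by gluing the trivial bundle with weight $0$ on $Y\setminus Y_{v}$ to the trivial bundle with weight $t_{i}$ near $Y_{v}$, using the function $z_{i}/|z_{i}|$. Pick one vertex from each $\tau$-orbit of vertices of $\Delta'$, and let $\Lambda$ be the tensor product of the corresponding $\Lambda_{v}$. We pull $\gamma$ back to $Y$ and set
\begin{equation}\label{eq:xi}
\xi=\gamma\otimes\Lambda\otimes\overline{\tau^{*}\Lambda},
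\qquad\text{so that}\qquad
c_{1}(\xi)=e+\sum_{v\in\Delta'}\pm x_{v}\in\HT^{2}(Y).
\end{equation}
The involution $\tau$ lifts to an antilinear isometric involution of $\xi$ that commutes with $T$. Over $y\in Y$ it is given by
\begin{equation}
g\otimes a\otimes\bar a'\mapsto\tau g\otimes a'\otimes\bar a
\qquad(g\in\gamma_{y},\ a\in\Lambda_{y},\ a'\in\Lambda_{\tau y}).
\end{equation}
We define
\begin{equation}
\tX=\bigl\{\,(y,u)\in\xi\bigm| |u|^{2}=\rho_{0}(y)\,\bigr\}
\qquad\text{and}\qquad
X=\tX/\tau.
\end{equation}

\begin{proposition}\label{thm:X}
$X$ is a compact connected orientable $T$-manifold of dimension $2r+2$, and it has properties \ref{ex1} and \ref{ex2} of Theorem~\ref{thm:examples}.
\end{proposition}

\begin{proof}
Away from $Y_{0}$ the space $\tX$ is a circle bundle over $Y$. Near $Y_{0}$ the function $\rho_{0}$ is a coordinate on $Y$, which the defining equation eliminates. So $\tX$ is a compact connected manifold without boundary, of dimension $2r+2$. The involution reverses the orientations of $Y$ and of the fibres of $\xi$, and it preserves the defining equation. It therefore acts freely on $\tX$ and preserves its orientation.

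As $T$ acts trivially on $B$ and $\tau$ acts freely there, a point of $\tX$ and its image in $X$ have the same isotropy group. Let $y=(b,z)$, and let $I$ be the set of indices $i$ with $z_{i}=0$. The isotropy group of $y$ is the coordinate subtorus $T_{I}$. By \eqref{eq:xi}, it acts on $\xi_{y}$ with the weight $\sum_{i\in I}\pm t_{i}$. The isotropy group of $(y,u)$ is thus $T_{I}$ if $u=0$, and it is the kernel of this weight in $T_{I}$ if $u\ne0$. Both groups are connected, and they are trivial for $I=\emptyset$.

It follows that the fixed points of $\tX$ are the points over the vertices of $B$. The tangent representation at such a point is $\C^{r}\oplus\xi_{y}$, with weights
\begin{equation}
t_{1},\ \dots,\ t_{r},\ \pm t_{1}\pm\dots\pm t_{r}.
\end{equation}
Any $r$ of them are linearly independent.

An orbit has dimension at most $1$ if and only if $|I|=r$, or else $|I|=r-1$ and $u=0$. These are the orbits over the edges of $B$. The preimage of an edge is a $2$-sphere: it is swept out by the circle in $\xi$ in the first case, and by the circle in the remaining coordinate $z_{i}$ in the second. Every edge lies on a facet of positive colour, and such a facet is disjoint from its image under $\tau$. Hence each of these spheres embeds into $X$.
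\end{proof}

\section{The syzygy order of the examples}\label{sec:cohomology}

Let $w$ run through the vertices of $\Delta$ of colour $0$. Every simplex of $\Delta'$ lies in the link of some $w$, so restriction of face rings gives an exact sequence of $R$-modules
\begin{equation}\label{eq:def-C}
0\to\Q[\Delta']\to\bigoplus_{w}\Q[\lk w]\to C\to0.
\end{equation}
This defines $C$. The involution $\tau$ acts $R$-linearly on all three terms by permuting the variables.

\begin{proposition}\label{thm:HX}
There is an exact sequence of $R$-modules
\begin{equation*}
0\to\Q[\Delta']^{+}\to\HT^{*}(X)\to C^{-}[2]\to0.
\end{equation*}
\end{proposition}

\begin{proof}
Let $D=\{|u|^{2}\le\rho_{0}(y)\}\subset\xi$. It deformation retracts onto $Y$, and $D\setminus\tX$ is the open disc bundle of $\xi$ over $Y\setminus Y_{0}$. The Thom isomorphism therefore identifies $\HT^{*}(D,\tX)$ with $\HT^{*-2}(Y,Y_{0})$. The Thom class is anti-invariant because $\tau$ is antilinear on $\xi$. Taking invariants in the long exact sequence of $(D,\tX)$, we get
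\begin{equation}\label{eq:gysin}
\cdots\to\HT^{*-2}(Y,Y_{0})^{-}\xrightarrow{\ \mu\ }\HT^{*}(Y)^{+}\to\HT^{*}(X)\to\HT^{*-1}(Y,Y_{0})^{-}\to\cdots.
\end{equation}
Here $\mu$ is the canonical map to $\HT^{*}(Y)$, followed by multiplication by $c_{1}(\xi)$.

Lemma~\ref{thm:HY} applies to $B$ and to each facet of colour $0$. All of these facets except $F$ are contractible, and $\tilde H^{*}(F)=\Q\,e$. Thus
\begin{equation}
\HT^{*}(Y)=\Q[\Delta']\oplus\tilde H^{*}(B),\qquad
\HT^{*}(Y_{0})=\Bigl(\bigoplus_{w}\Q[\lk w]\Bigr)\oplus\Q\,e.
\end{equation}
The restriction map respects these decompositions. It is the map from \eqref{eq:def-C} on the first summand, and it is surjective with kernel $\Q\,s\oplus\Q\,es$ on the second. Hence the canonical map $\HT^{*}(Y,Y_{0})^{-}\to\HT^{*}(Y)$ has kernel $C^{-}[1]$ and image $\Q\,s$.

Since the $x_{v}$ annihilate $s$, formula \eqref{eq:xi} gives $c_{1}(\xi)\,s=es$. By \eqref{eq:HB} this element spans $\tilde H^{*}(B)^{+}$. So $\mu$ has kernel $C^{-}[1]$ and cokernel $\Q[\Delta']^{+}$, and the claim follows from \eqref{eq:gysin}.
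\end{proof}

\begin{lemma}\label{thm:local}
For $p<r$ there are $\tau$-equivariant isomorphisms of vector spaces
\begin{equation*}
H^{p}_{\m}(\Q[\Delta'])\cong\tilde H^{p-1}(\Delta')
\qquad\text{and}\qquad
H^{p}_{\m}(C)\cong\tilde H^{p}(\Delta).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\sigma\in\Delta'$ be non-empty. Its link in $\Delta$ is Cohen--Macaulay of dimension $r-|\sigma|$ by Lemma~\ref{thm:nerve}\,\ref{n1}. Its link in $\Delta'$ arises by deleting the colour $0$, so it is Cohen--Macaulay of dimension $r-1-|\sigma|$. In Hochster's formula \eqref{eq:hochster} for $\Delta'$, the simplex $\sigma$ therefore contributes only for $p=r$. The empty simplex gives the first isomorphism.

For the second one we regard $A=\Q[\Delta]$ as a module over $R[t_{0}]$, and we grade it by the total degree in the variables $x_{w}$. We call this the \emph{$t_{0}$-degree} and indicate it by a subscript. No two vertices of colour $0$ are adjacent, so the ideal generated by the $x_{w}$ is
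\begin{equation}\label{eq:J}
J=\bigoplus_{w}x_{w}\Q[x_{w}]\otimes\Q[\lk w].
\end{equation}
Multiplication by $t_{0}$ is a bijection $A_{k-1}\to J_{k}$ for $k\ge2$. For $k=1$ it is the injection in \eqref{eq:def-C}. Hence there is an exact sequence
\begin{equation}\label{eq:AJC}
0\to A\xrightarrow{\ t_{0}\ }J\to C\to0,
\end{equation}
in which $C$ is placed in $t_{0}$-degree $1$.

Take local cohomology with respect to $\n=(t_{0},\dots,t_{r})$. For $C$ this is the same as $H^{*}_{\m}(C)$. The local cohomology of $x_{w}\Q[x_{w}]$ over $\Q[t_{0}]$ lies in $t_{0}$-degrees $\le0$. By \eqref{eq:J} and the K\"unneth formula, the same holds for $H^{*}_{\n}(J)$. The part of $t_{0}$-degree $1$ of the long exact sequence for \eqref{eq:AJC} thus reads
\begin{equation}
H^{p}_{\m}(C)\cong H^{p+1}_{\n}(A)_{0}.
\end{equation}
A multidegree $a\le0$ has $t_{0}$-degree $0$ if and only if its support $\sigma$ contains no vertex of colour $0$. For $\sigma\in\Delta'$ its contribution to the right-hand side is $\tilde H^{p-|\sigma|}(\lk\sigma)$, the link being taken in $\Delta$. By Lemma~\ref{thm:nerve}\,\ref{n1}, this vanishes if $\sigma\ne\emptyset$ and $p<r$. The remaining term is $\tilde H^{p}(\Delta)$.
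\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
In view of Proposition~\ref{thm:X}, only \ref{ex3} is left. Write $M=\HT^{*}(X)$. By Proposition~\ref{thm:HX} and Lemma~\ref{thm:local}, the space $H^{p}_{\m}(M)$ is finite-dimensional for $p<r$. Lemma~\ref{thm:nerve}\,\ref{n3} shows that
\begin{equation}
H^{p}_{\m}(\Q[\Delta']^{+})\cong\tilde H^{p-1}(\Delta')^{+}=0\qquad\text{for $p\le m+1$;}
\end{equation}
note that $m+1<r$. For $p\le m$ we conclude that
\begin{equation}
H^{p}_{\m}(M)\cong H^{p}_{\m}(C^{-})\cong\tilde H^{p}(\Delta)^{-}.
\end{equation}
By Lemma~\ref{thm:nerve}\,\ref{n2}, this is zero for $p<m$ and non-zero for $p=m$. So $M$ has order exactly $m$ by Lemma~\ref{thm:order}.
\end{proof}

Theorem~\ref{thm:main} follows from Proposition~\ref{thm:bound} and Theorem~\ref{thm:examples}.

\begin{remark}
The passage from $\tX$ to $X$ is essential. In the analogue of \eqref{eq:gysin} for $\tX$, the class $e$ is not in the image of $\mu$. It therefore gives a non-zero element of $\HT^{*}(\tX)$ that is annihilated by $\m$. The double cover of $X$ thus has torsion in its equivariant cohomology.
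\end{remark}

\section{Relation to previous work}\label{sec:previous}

\subsection{Big polygon spaces}

For $r=2m+1$, the equilateral big polygon spaces have equivariant cohomology of order exactly $m$ \cite[Thm.~1.2]{Franz:polygon}; see \cite{FH} for other length vectors. Their fixed point sets are polygon spaces with non-zero odd cohomology. Proposition~\ref{thm:bound} shows that this feature cannot be avoided in that rank. One additional circle is enough to make all fixed points isolated, by Theorem~\ref{thm:examples}.

\subsection{GKM theory}

If $X^{T}$ is finite and $\HT^{*}(X)$ is free, then $\HT^{*}(X)$ and its quotient $H^{*}(X)$ are concentrated in even degrees. Conversely, $\Hodd(X)=0$ makes the Serre spectral sequence of the Borel construction collapse, which implies freeness. Our results can therefore be restated as follows.

\begin{corollary}
Let $m\ge1$. The following are equivalent.
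\begin{enumroman}
\item $r\le2m+1$.
\item\label{c2} If $X$ is a compact orientable $T$-manifold with finitely many fixed points and \eqref{eq:AB} is exact at its first $m$ terms, then $\Hodd(X)=0$.
\item Statement \ref{c2} holds for all actions of complexity one in general position.
\end{enumroman}
\end{corollary}

For $m\ge2$, the equivariant cohomology of our manifolds is given by the usual GKM congruences along the $2$-spheres in $X_{1}$. In other words, it is the equivariant cohomology of their labelled graphs. The latter is reflexive for every abstract GKM graph, as noted by Goertsches and Solomadin \cite{GS}. Theorem~\ref{thm:examples} shows that it can have any order $m\ge2$ even when it is the equivariant cohomology of a compact orientable manifold with that graph.

\subsection{Orbit spaces}

For compact orientable manifolds of dimension $2r$ with connected isotropy groups, torsion-freeness of $\HT^{*}(X)$ implies that $X/T$ is acyclic \cite[Prop.~7.7]{Franz:quotient}. In complexity one, Ayzenberg and Masuda \cite{AM} proved that $X/T$ is a homology sphere if the action is in general position, has connected isotropy groups and a finite non-empty fixed point set, and satisfies $\Hodd(X)=0$. The last assumption cannot be weakened to a syzygy condition of fixed order.

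\begin{proposition}
For the manifold $X$ constructed in Section~\ref{sec:construction}, the orbit space $X/T$ has the Betti numbers of $S^{m+2}\times S^{r-m}$.
\end{proposition}

\begin{proof}
Over the interior of $B$ the bundle $\Lambda$ is equivariantly trivial, so there $\tX/T$ is the circle bundle of $\gamma$. Over each point of $\partial B$ there is a single orbit, by the proof of Proposition~\ref{thm:X}. As in \eqref{eq:gysin}, we get an exact sequence
\begin{equation}
\cdots\to H^{*-2}(B,\partial B)^{-}\to H^{*}(B)^{+}\to H^{*}(X/T)\to H^{*-1}(B,\partial B)^{-}\to\cdots.
\end{equation}
The first map factors through $H^{*}(B,\partial B)\to H^{*}(B)$, which is zero because $H^{*}(B)$ injects into $H^{*}(\partial B)$. By \eqref{eq:HB} and \eqref{eq:lefschetz}, the space $H^{*}(X/T)$ therefore has a basis with elements of degrees $0$, $m+2$, $r-m$ and $r+2$.
\end{proof}

\end{document}
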